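# Reducing the T-count of quantum string matching to two T gates per symbol

Claude

*Autonomous unpublished manuscript*

**Abstract**

Quantum string matching (QSM) locates a pattern of length $M$ in a binary string of length $N$ held in qubits. Its fault-tolerant cost depends strongly on the number of T gates (T-count). Park, Noh and Ahn lowered the T-count of the Grover-based circuit to about $8N^{3/2}\log N$, and known fingerprinting methods give $O(N\log N)$. This paper constructs a unitary circuit, compiled from a short random seed, with T-count $(2+o(1))(N-M)+O(\log^3N)$ and error at most $1/N$ for every $M\ge\log^3N$. We prove that $(1-o(1))(N-M)-1$ T gates are necessary, so the leading term is within a factor of two of optimal. The circuit has T-depth $O(\log^3N)$ and uses $O(N\log N)$ CNOT gates and $o(N)$ ancilla qubits. At twice the leading T-count, $O(\log^3N)$ ancillas suffice. For shorter patterns we obtain T-count $O(N)$ with $O(\log^3N)$ ancillas and constant error.

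**Keywords:** quantum circuit, quantum string matching, T-count, fingerprinting, table lookup, lower bound

# 1 Introduction

The string-matching problem asks where a pattern $P$ of length $M$ occurs in a string $L$ of length $N$. It underlies text search and the analysis of biological sequences. With oracle access to the strings, Grover's algorithm [1] leads to a nearly quadratic speedup [2].

A fault-tolerant implementation must also pay for the gates that read the strings. In the Clifford + T gate set, T gates are usually the expensive part, because each consumes a magic state [3]. This makes the T-count of the whole circuit a natural measure of the cost of QSM.

Niroula and Nam [4] gave an explicit QSM circuit with about $14N^{3/2}\log N$ T gates, where logarithms are to base 2. Park, Noh and Ahn [5] reduced this to about $8N^{3/2}\log N$ with relative-phase Fredkin gates. Both circuits shift the entire string in every Grover iteration. Stronger benchmarks follow from other work. The convolution method of Fischer and Paterson [6] yields circuits with $N\,\mathrm{polylog}\,N$ gates. Testing every position with a Karp–Rabin fingerprint [7], or with a randomized multi-qubit Toffoli gate [8, 9], takes $O(N\log N)$ T gates.

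In this paper, we reduce the T-count to $(2+o(1))(N-M)+O(\log^3N)$ for $M\ge\log^3N$, and show that the coefficient 2 cannot be lowered below 1. We divide the starting positions into segments and each segment into blocks. A cheap fingerprint test leaves five candidate blocks per segment, even when the pattern is periodic. Each candidate can then be settled from one row of a table with about one bit per starting position. All five rows are retrieved for a total of about two T gates per table bit. The T-depth and the number of CNOT gates (CNOT-count) also fall by polynomial factors compared with Ref. [5].

Several ingredients come from earlier work. Comparing sampled parts of the string with all shifts of the pattern is the idea of Skip Search [10]. Periodicity is used to limit candidates in Refs. [2, 11]. Sharing one table among several lookups is Uhlig's method [12], applied to quantum circuits in Refs. [13, 14]. Our lower bound uses the relation between T gates and parities from Refs. [8, 15], and linear lower bounds on sketches for pattern matching go back to Ref. [16]. The main new step is a reduction of string matching to table lookup that preserves the leading constant and needs little workspace.

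Section 2 fixes the circuit model and recalls fingerprints. Section 3 constructs the circuit for one segment and proves it correct. Section 4 gives the total cost and the lower bound, and Section 5 discusses the results. The appendices contain the lower-order costs and the case of short patterns.

# 2 Backgrounds

## 2.1 Circuit model

Let $L=l_0\dots l_{N-1}$ and $P=p_0\dots p_{M-1}$ be binary strings. We set $l_j=0$ for $j\ge N$; these constants need no qubits. We write $L[j,k)$ for $l_j\dots l_{k-1}$, and similarly for other strings. The *window* at position $k$ is $W_k=L[k,k+M)$. Position $k$ is a *match* if $W_k=P$, and an *occurrence* if in addition $k\le N-M$.

A *QSM circuit* is a unitary Clifford + T circuit applied to $|L\rangle|P\rangle|0\dots0\rangle$, followed by a measurement of a flag and a position. As in Refs. [4, 5], the strings enter only through the $X$ gates that encode them. The other gates may depend on $N$, $M$ and a classical random seed, but not on $L$ or $P$. Such random choices among unitary circuits form the mixed model of Ref. [8].

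The circuit has error $\varepsilon$ if, for every input, with probability at least $1-\varepsilon$ the flag correctly states whether $P$ occurs and, when it does, the position is the first occurrence. The T-count includes $T^\dagger$ gates and is maximized over seeds. The T-depth is the number of layers of $T$ and $T^\dagger$ gates, with arbitrary Clifford circuits between layers.

We use $\omega=e^{i\pi/4}$, $T=\mathrm{diag}(1,\omega)$ and $S=T^2$. A Boolean circuit with $g$ AND, XOR and NOT gates can be run with $O(g)$ Clifford + T gates and $O(g)$ ancillas, by writing each gate's value into a fresh qubit.

## 2.2 Fingerprints

The seed is a uniformly random nonzero element $\alpha$ of the field $\mathbb F_{2^\lambda}$. For a block length $r$ and a string $Q=q_0\dots q_{M-1}$, define the polynomial fingerprints

$$F(Q)=\sum_{j=0}^{M-1}q_j\alpha^j,\qquad F'(Q)=\sum_{j=r}^{M-1}q_j\alpha^j. \tag{1}$$

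A nonzero polynomial of degree less than $M$ has at most $M-1$ roots. Hence, for fixed $Q\ne\tilde Q$,

$$\Pr_\alpha\big[F(Q)=F(\tilde Q)\big]\le\frac{M-1}{2^\lambda-1}. \tag{2}$$

The same bound holds for $F'$ when $Q[r,M)\ne\tilde Q[r,M)$. Once $\alpha$ is fixed, both maps are linear over $\mathbb F_2$, so CNOT gates suffice to compute them.

# 3 Proposed QSM circuit: design and validation

Throughout this section, $G\ge2$ is a power of two and

$$r=G^4,\qquad 4r^2\le M,\qquad \lambda=O(r^{2/3}). \tag{3}$$

First, we consider reading one row of a table whose entries are fixed parities of data qubits. A network of relative-phase Fredkin gates selects a row with four T gates per table bit [17]. Accumulating T rotations on the output qubit needs only two. A recent lookup for classical tables also builds its output from T rotations [18], and we claim no priority for that idea.

*Lemma 1.* Let a table have $s$ rows and $w$ columns of parities, where $s$ is a power of two. The row named by an address register can be written into $w$ fresh qubits with $2sw+O(s)$ T gates and $O(s+w)$ ancillas.

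*Proof.* Take the data and the address $c^*$ to be in a computational basis state. With $O(s)$ Toffoli gates, compute selector bits $e_c$ that equal 1 exactly when $c=c^*$.

Consider a column with entries $y_0,\dots,y_{s-1}$. Prepare its output qubit in $|+\rangle$, and let $t$ denote the value of that qubit. For every $c$, apply $T$ to the parity $y_c\oplus t$ and $T^\dagger$ to the parity $y_c\oplus t\oplus e_c$. Each parity is computed into a scratch qubit and erased with CNOT gates.

The two phases cancel when $e_c=0$. Put $y=y_{c^*}$. Since $y\oplus t=y+t-2yt$, the total phase is

$$\prod_c\omega^{(y_c\oplus t)-(y_c\oplus t\oplus e_c)}=\omega^{2(y\oplus t)-1}=\omega^{-1}\,i^{y}\,i^{t}\,(-1)^{yt}. \tag{4}$$

An $S^\dagger$ gate on the output removes $i^t$ and leaves $\omega^{-1}i^yH|y\rangle$. Applying $H$ and then $S^\dagger$ gives $\omega^{-1}|y\rangle$, whose phase is global. Each column uses $2s$ T gates. ∎

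Uhlig's method [12] allows several lookups at the same leading cost.

*Lemma 2.* Let a table have $r=G^4$ rows and $w\ge r$ columns, each entry being a parity of at most two qubits. The rows at any eight addresses can be retrieved with $2rw+O(G^3w)$ T gates, $O(rw)$ CNOT gates and $O(G^3w)$ ancillas.

*Proof.* Split the table into $G$ equal consecutive parts $Y_1,\dots,Y_G$, and put $Y_0=Y_{G+1}=0$. Define $D_m=Y_m\oplus Y_{m+1}$ for $0\le m\le G$. These tables again consist of parities and are never stored. For $1\le g\le G$,

$$Y_g=\bigoplus_{m<g}D_m=\bigoplus_{m\ge g}D_m. \tag{5}$$

Suppose two addresses request row $j$ of $Y_g$ and row $j'$ of $Y_{g'}$. We may assume $g\le g'$, by conditionally swapping the addresses and later the answers. Request row $j$ from $D_m$ if $m<g$, and row $j'$ otherwise. By Eq. (5), the answers with $m<g$ add up to the first row, and those with $m\ge g'$ add up to the second. Forming the requests and combining the answers takes $O(Gw)$ Boolean gates.

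Pair the eight addresses and apply this reduction to each pair. This leaves four requests to each of $G+1$ tables with $G^3$ rows. Two further rounds leave one request to each of $(G+1)^3$ tables with $G$ rows. The three rounds handle $O(G^2)$ pairs, and so use $O(G^3w)$ Boolean gates. By Lemma 1, the remaining lookups have T-count

$$(G+1)^3\big(2Gw+O(G)\big)=2rw+O(G^3w) \tag{6}$$

and use $O(G^3w)$ ancillas. Each final entry is a parity of at most 16 qubits, which gives the CNOT bound. ∎

Next, we reduce matching to such lookups. A *segment* consists of the $r^2$ positions $b,\dots,b+r^2-1$, where $b$ is a multiple of $r^2$. For $0\le c<r$, its *block* $c$ consists of the positions $b_c+a$, where $b_c=b+cr$ and $0\le a<r$. Define

$$d_j=l_j\oplus l_{j+M},\qquad P^{(a)}=P[M-a,M)\,P[0,M-a), \tag{7}$$

so that $P^{(a)}$ is $P$ rotated right by $a$ places. Adding the first $a$ differences of a block to its first window gives

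$$V_{c,a}=W_{b_c}\oplus\big(d_{b_c}\dots d_{b_c+a-1}\,0^{M-a}\big)=L[b_c+M,\,b_c+M+a)\;L[b_c+a,\,b_c+M). \tag{8}$$

This string is $W_{b_c+a}$ rotated right by $a$ places. Therefore

$$b_c+a\text{ is a match}\iff V_{c,a}=P^{(a)}. \tag{9}$$

A moving window changes at both ends. Equation (8) accounts for both changes with a single bit $d_j$ per position, which halves the table we must read.

Call block $c$ *marked* if

$$W_{b_c}[r,M)=P^{(a)}[r,M)\quad\text{for some }0\le a<r. \tag{10}$$

The strings $V_{c,a}$ and $W_{b_c}$ agree on $[r,M)$, so every block containing a match is marked. A periodic input can mark many blocks, but only five of them matter.

*Lemma 3.* If a segment contains a match, its first match lies in one of its first three or last two marked blocks.

*Proof.* Let $K=P[r,M-r)$. By Eq. (3), $|K|\ge2r^2$. Call $k$ a *near match* if $L[k+r,k+M-r)=K$. If Eq. (10) holds and $k=b_c+a$, then $l_{k+j}=p_j$ for $r-a\le j<M-a$. Thus every marked block contains a near match.

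Let $k$ be the first match in the segment. Suppose that at least three marked blocks precede its block and at least two follow it. Then there are near matches

$$k_1<k_2<k_3<k<k_4<k_5 \tag{11}$$

in six different blocks. In particular, $k_3-k_1>r$ and $k_5-k>r$.

Put $\delta=k-k_3$, so $0<\delta<r^2$. Two copies of $K$ lie $\delta$ apart, so $K$ has period $\delta$. The copies of $K$ belonging to $k_1$ and $k_5$ overlap in $|K|-(k_5-k_1)>\delta$ symbols, and together they cover

$$E=L[k_1+r,\;k_5+M-r). \tag{12}$$

Any two symbols of $E$ at distance $\delta$ lie together in one of these copies. Hence $E$ has period $\delta$.

Both $W_{k_3}$ and $W_k$ lie inside $E$, because $k_3\ge k_1+r$ and $k+M\le k_5+M-r$. They are $\delta$ apart, so $W_{k_3}=W_k=P$. This contradicts the choice of $k$. ∎

The *segment circuit* proceeds as follows.

(1) For $0\le c,a<r$, use CNOT gates to write $u_c=F(W_{b_c})$, $u'_c=F'(W_{b_c})$, $v_a=F(P^{(a)})$ and $v'_a=F'(P^{(a)})$ into ancillas.

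(2) For every $c$, determine whether $u'_c\in\{v'_0,\dots,v'_{r-1}\}$.

(3) Compute the indices of the first three and the last two blocks that pass this test. Use index 0 for any that do not exist.

(4) Use Lemma 2, with three dummy addresses, to retrieve these five rows from the table whose row $c$ is $(u_c,d_{b_c},\dots,d_{b_c+r-1})$.

(5) For each retrieved row and each $0\le a<r$, test whether

$$u_c+\sum_{j<a}d_{b_c+j}\,\alpha^j=v_a. \tag{13}$$

Report the smallest position $b_c+a$ that passes, or report that none does.

*Theorem 1.* The segment circuit uses $2r^2+O(r^{7/4})$ T gates and $O(r^{7/4})$ ancillas. For every input, it reports the first match in the segment, or correctly reports that there is none, except with probability at most $2r^2(M-1)/(2^\lambda-1)$.

*Proof.* For each pair $(c,a)$, consider the string comparisons in Eqs. (9) and (10). These $2r^2$ pairs of strings do not depend on the seed. By Eq. (2), except with the stated probability, none of the unequal pairs has equal fingerprints.

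In that case step (2) finds exactly the marked blocks. The left side of Eq. (13) is $F(V_{c,a})$, so step (5) accepts exactly the matches in the retrieved blocks. By Lemma 3, these include the first match of the segment whenever there is one.

Step (1) uses $O(r\lambda)$ ancillas and no T gates. Steps (2), (3) and (5) have Boolean circuits of size $O(r\lambda\log^2r)=O(r^{7/4})$, as shown in Appendix A. Step (4) has $w=r+\lambda$. It therefore uses $O(r^{7/4})$ ancillas and

$$2r(r+\lambda)+O\big(r^{3/4}(r+\lambda)\big)=2r^2+O(r^{7/4}) \tag{14}$$

T gates. ∎

# 4 Results

In this section, we combine the segment circuits and compare their cost with a lower bound. The segments can run in parallel on separate ancillas, or in sequence on the same ancillas.

*Theorem 2.* Let $N$ be sufficiently large, let $\log^3N\le M\le N$, and put $\eta=(\log N)^{-3/8}$. There are two QSM circuits, each with error at most $1/N$ and CNOT-count $O(N\log N)$, with the following costs.

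(a) The *parallel circuit* has T-count $(2+O(\eta))(N-M)+O(\log^3N)$, T-depth $O(\log^3N)$ and $O(\eta N)$ ancillas.

(b) The *sequential circuit* has T-count $(4+O(\eta))(N-M)+O(\log^3N)$ and $O(\log^3N)$ ancillas.

*Proof.* Let $r$ be the largest power of 16 with $4r^2\le\log^3N$, and let $\lambda=\lceil3\log N\rceil+1$. Then Eq. (3) holds and $r^{-1/4}=\Theta(\eta)$. The positions $0,\dots,N-M$ are covered by $J=\lceil(N-M+1)/r^2\rceil$ segments, and

$$Jr^2\le N-M+r^2\le N. \tag{15}$$

All segments use the same seed. By Theorem 1 and a union bound, the probability that any of them errs is at most $2N(N-1)/(2N^3-1)\le1/N$. Both circuits output the first reported match, and set the flag only if it is at most $N-M$. They are correct whenever all segments are.

(a) Perform step (1) for every segment first. In the remaining steps, different segments share only input qubits, which serve only as controls of CNOT gates. Their T gates can therefore be applied simultaneously, with T-depth $O(r^2)$.

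A binary tree then selects the first report. It uses $O(\log N)$ Boolean gates per node and has T-depth $O(\log^2N)$. The total T-count is

$$J\big(2r^2+O(r^{7/4})\big)\le(2+O(\eta))(N-M+r^2), \tag{16}$$

and the number of ancillas is $O(Jr^{7/4})=O(\eta N)$.

(b) Keep an output register and a counter of $O(\log N)$ qubits, both initially zero. For each segment in order, run its circuit. If it reports a match and the counter is zero, XOR the position into the output. Increment the counter if it reports a match. Then run the segment circuit backwards, which clears its ancillas. At the end, the counter is nonzero exactly when some match was reported.

Each segment costs $4r^2+O(r^{7/4})$ T gates, including the updates. The workspace is $O(r^{7/4})=O(\log^3N)$ qubits.

In both circuits, steps (2) to (5) use $O(r^2)$ CNOT gates per segment. By Appendix A, all fingerprints together use $O(N\lambda)$. ∎

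Table 1 compares these costs with those of the Grover-based circuits. The parallel circuit improves T-count, T-depth and CNOT-count by polynomial factors, and uses $1+o(1)$ times as many qubits as Ref. [5].

**Table 1** Costs of QSM circuits for $M\ge\log^3N$. The first two columns are leading terms from Table 1 of Ref. [5], which assumes $N^{1/2}$ Grover iterations. Their T-depths also contain a term $4MN^{1/2}$. The lower-order terms of our T-counts are given in Theorem 2.

| Cost | Ref. [4] | Ref. [5] | This work, parallel | This work, sequential |
|---|---|---|---|---|
| T-count | $14N^{3/2}\log N$ | $8N^{3/2}\log N$ | $2(N-M)$ | $4(N-M)$ |
| T-depth | $5N^{1/2}\log^2N$ | $4N^{1/2}\log^2N$ | $O(\log^3N)$ | $O(N)$ |
| CNOT-count | $16N^{3/2}\log N$ | $10N^{3/2}\log N$ | $O(N\log N)$ | $O(N\log N)$ |
| Qubit-count | $\frac32N+M+\log N$ | $N+M+\log N$ | $N+M+o(N)$ | $N+M+O(\log^3N)$ |

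We now turn to the lower bound. Let $h$ denote the binary entropy function.

*Theorem 3.* Let $2\le M\le N$ and $\varepsilon<1/2$. Every QSM circuit with error $\varepsilon$, using any number of ancillas, has T-count

$$\tau\ge\big(1-h(\varepsilon)\big)\Big(1-\frac1M\Big)(N-M)-1. \tag{17}$$

This holds even if $P=1^M$ is fixed and only the flag is required.

*Proof.* We begin with the parity argument of Refs. [8, 15]. Fix the seed, and move the $X$ gates that encode $L$ to the end of the circuit. At every stage they form, up to a global phase, a Pauli operator whose exponents are parities of $L$. Clifford gates preserve this form. Moreover, $TZ=ZT$ and $TX=\omega XT^\dagger$. Each T gate is therefore either kept or inverted, according to one parity of $L$. One more parity determines whether the measured flag is flipped. Thus the distribution of the flag depends on $L$ only through a linear map $\sigma(L)\in\mathbb F_2^{\tau+1}$, which is determined by the seed.

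Let $I$ be the set of indices $j$ with $M-1\le j<N$ that are not multiples of $M$. Then

$$|I|=N-M+1-\Big\lfloor\frac{N-1}M\Big\rfloor\ge\Big(1-\frac1M\Big)(N-M). \tag{18}$$

Let $R$ be a string of length $N$ with independent uniform bits on $I$ and zeros elsewhere. It has no run of $M$ ones. For $j\in I$, define

$$R^{(j)}=0^{\,j-M+1}\,1^{M-1}\,R[j,N). \tag{19}$$

The pattern $1^M$ occurs in $R^{(j)}$ exactly when $R_j=1$.

The difference $R^{(j)}\oplus R$ depends only on $R[0,j)$. By linearity, $\sigma(R^{(j)})$ can be found from $\sigma(R)$, $R[0,j)$ and the seed. These data therefore allow us to sample the flag on input $R^{(j)}$, and so to guess $R_j$ with error at most $\varepsilon$. Write $\mathsf H$ for Shannon entropy conditioned on the seed. The chain rule and Fano's inequality give

$$|I|=\mathsf H(R)\le\mathsf H(\sigma(R))+\sum_{j\in I}\mathsf H\big(R_j\mid\sigma(R),R[0,j)\big)\le\tau+1+|I|\,h(\varepsilon). \tag{20}$$

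Together with Eq. (18), this proves Eq. (17). ∎

For $\varepsilon=1/N$ and $M\ge\log^3N$, the lower bound is $(1-o(1))(N-M)-1$. The parallel circuit is thus within a factor $2+o(1)$ of optimal whenever $N-M$ grows faster than $\log^3N$.

# 5 Conclusion

We have reduced the leading T-count of QSM to $2(N-M)$ for patterns of length at least $\log^3N$. This compares with $8N^{3/2}\log N$ in Ref. [5] and $O(N\log N)$ for direct fingerprinting. No circuit in our model with vanishing error can have a leading coefficient below 1. For shorter patterns, Appendix B attains the optimal order $N$ with polylogarithmic workspace.

The reduction comes from reading each difference $l_j\oplus l_{j+M}$ essentially once. Using relative-phase Fredkin gates in place of Lemma 1 would keep the T-count linear but double the leading constants. If ancillas may be reset, the sequential circuit can omit its backward passes, since its ancillas are in basis states after each segment. It then attains the coefficient 2 with $O(\log^3N)$ ancillas.

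Unlike the circuit of Ref. [5], ours use additional ancillas and a classical seed of $O(\log N)$ bits. Our bounds are asymptotic: the correction $\eta$ decays slowly, and we have not estimated the sizes at which the leading term dominates. The lower bound excludes measurement with feed-forward, with which one could measure both strings and finish classically. It remains open to determine the optimal coefficient between 1 and 2, and to obtain a comparable constant for short patterns.

# Appendix A: cost of the auxiliary steps

In this appendix, we bound the parts of the segment circuit other than the lookup.

*Lemma 4.* Steps (2), (3) and (5) have Boolean circuits of total size $O(r\lambda\log^2r)$.

*Proof.* For step (2), form $2r$ records with keys $v'_a$ and $u'_c$, each carrying a bit that gives its type. Sort by key, placing pattern records first among equal keys. Batcher's network [19] does this with $O(r\log^2r)$ comparators, each of size $O(\lambda)$.

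Scan the sorted list. Flag a record if it is a pattern record, or if its predecessor is flagged and has the same key. The record of $u'_c$ is then flagged exactly when $u'_c$ equals some $v'_a$. The scan uses $O(r\lambda)$ gates. The stored comparison bits route the flags back to their original places with $O(r\log^2r)$ gates.

For step (3), scan the flags once from each end with a counter that saturates at three. Recording the five indices takes $O(r\log r)$ gates.

In step (5), increasing $a$ by one adds a single bit times a constant to the left side of Eq. (13). Each test therefore takes $O(\lambda)$ gates. Selecting the smallest passing offset $cr+a$ among the $5r$ tests takes $O(r\log r)$ gates. ∎

*Lemma 5.* Step (1) can be performed for the first $J$ segments with $O((M+Jr^2)\lambda)$ CNOT gates and $O(r\lambda)$ qubits besides its outputs.

*Proof.* Computing $F(W_0)$ and $F(P)$ takes $O(M\lambda)$ CNOT gates. Equation (1) gives

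$$F'(W_k)=F(W_k)+\sum_{j<r}l_{k+j}\alpha^j,\qquad F(W_{k+r})=\alpha^{-r}\Big(F'(W_k)+\sum_{j<r}l_{k+M+j}\alpha^{M+j}\Big). \tag{A1}$$

Multiplication by $\alpha^{-r}$ is a fixed invertible linear map, so it can be done in place with $O(\lambda^2)$ CNOT gates. One running register can thus pass through all the values $u_c$ and $u'_c$, copying each out, with $O(r\lambda)$ CNOT gates per block. In the sequential circuit, the backward pass rewinds this register, and we advance it again without copying.

For the pattern,

$$F(P^{(a+1)})=\alpha F(P^{(a)})+p_{M-1-a}(1+\alpha^M). \tag{A2}$$

Each $v'_a$ is obtained from $v_a$ by removing $r$ terms. The pattern table is built once with $O(r^2\lambda)$ further CNOT gates, and is copied for each segment with $O(r\lambda)$. ∎

# Appendix B: cost for short patterns

For short patterns, we use shorter fingerprints and verify each report exactly. We need the following result [20, 21]: multiplication in $\mathbb F_{2^m}$ has a bilinear algorithm over $\mathbb F_2$ with $O(m)$ products. Two binary polynomials of degree less than $m$ can be multiplied inside $\mathbb F_{2^{2m}}$. Their product is therefore computable with $O(m)$ Toffoli gates and $O(m)$ ancillas, together with CNOT gates.

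*Theorem 4.* For $M<\log^3N$, there is a QSM circuit with error at most $0.01$, T-count $O(N)$ and $O(\log^3N)$ ancillas. For $M\ge2$, this T-count is optimal up to a constant factor.

*Proof.* First let $M\ge M_0$, where $M_0$ is a constant. Take $r$ to be the largest power of 16 with $4r^2\le M$, and put $\lambda=\lceil r^{2/3}\rceil$. Then $M<1024r^2$. We choose $M_0$ so that $r\ge16$ and the failure probability in Theorem 1 is at most $0.01$ for all $M\ge M_0$.

Suppose a segment reports position $b+s$. For $0\le j<r^2$, compute bits $e_j$ that equal 1 exactly when $j=s$. For $0\le k<M$, the symbol $l_{b+s+k}$ is the coefficient of $z^{r^2-1+k}$ in

$$\Big(\sum_{j<r^2}e_jz^{r^2-1-j}\Big)\Big(\sum_{j<r^2+M}l_{b+j}z^j\Big). \tag{B1}$$

We can thus compute the reported window, compare it with $P$, and discard the report if they differ. The segment still uses $O(M)=O(r^2)$ T gates and ancillas.

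Group the segments into batches of $\lceil\log^3N/r^2\rceil$. Within a batch, a scan identifies the first surviving report with $O(1)$ Boolean gates per segment. Copying its position takes $O(\log r)$ Toffoli gates per segment, because the bits of $b$ are constants and need only CNOT gates. Process the batches as the segments are processed in Theorem 2(b). There are $O(N/\log^3N)$ batches, each using $O(\log^3N)$ T gates and the same $O(\log^3N)$ ancillas.

Every surviving report is a true match. The output can therefore be wrong only if the segment containing the first occurrence fails, which has probability at most $0.01$.

If $M<M_0$, compare each window with $P$ directly using $O(1)$ gates, and form batches of $\lceil\log^3N\rceil$ positions in the same way. This circuit makes no error. In both cases, optimality follows from Theorem 3. ∎

# References

1. L. K. Grover, A fast quantum mechanical algorithm for database search. Proc. STOC, 212–219 (1996).
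2. H. Ramesh, V. Vinay, String matching in $\tilde O(\sqrt n+\sqrt m)$ quantum time. J. Discrete Algorithms 1, 103–110 (2003).
3. S. Bravyi, A. Kitaev, Universal quantum computation with ideal Clifford gates and noisy ancillas. Phys. Rev. A 71, 022316 (2005).
4. P. Niroula, Y. Nam, A quantum algorithm for string matching. npj Quantum Inf. 7, 37 (2021).
5. B. Park, H. Noh, D. Ahn, Reducing T-count in quantum string matching algorithm using relative-phase Fredkin gate. arXiv:2411.01283.
6. M. J. Fischer, M. S. Paterson, String-matching and other products. MIT technical memo TM-41 (1974).
7. R. M. Karp, M. O. Rabin, Efficient randomized pattern-matching algorithms. IBM J. Res. Dev. 31, 249–260 (1987).
8. D. Gosset, R. Kothari, C. Zhang, Multi-qubit Toffoli with exponentially fewer T gates. arXiv:2510.07223.
9. A. R. Mazumder, Ancilla-free randomized Toffoli gates and the T-count of Boolean oracles. arXiv:2610.38189.
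10. C. Charras, T. Lecroq, J. D. Pehoushek, A very fast string matching algorithm for small alphabets and long patterns. Proc. CPM, 55–64 (1998).
11. A. Golovnev, M. Göös, D. Reichman, I. Shinkar, String matching: communication, circuits, and learning. arXiv:1709.02034.
12. D. Uhlig, On the synthesis of self-correcting schemes from functional elements with a small number of reliable elements. Math. Notes 15, 558–562 (1974).
13. W. Kretschmer, Quantum mass production theorems. arXiv:2212.14399.
14. W. J. Huggins, T. Khattar, N. Wiebe, Productionizing quantum mass production. arXiv:2506.00132.
15. U. Girish, A. May, N. Parham, H. Yuen, Magic and communication complexity. arXiv:2510.07246.
16. Z. Bar-Yossef, T. S. Jayram, R. Krauthgamer, R. Kumar, The sketching complexity of pattern matching. Proc. RANDOM (2004).
17. G. H. Low, V. Kliuchnikov, L. Schaeffer, Trading T gates for dirty qubits in state preparation and unitary synthesis. arXiv:1812.00954.
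18. Cheaper quantum lookup table (QROM) using sequences of T rotations. arXiv:2612.24817.
19. K. E. Batcher, Sorting networks and their applications. Proc. AFIPS Spring Joint Computer Conference, 307–314 (1968).
20. D. V. Chudnovsky, G. V. Chudnovsky, Algebraic complexities and algebraic curves over finite fields. J. Complexity 4, 285–316 (1988).
21. I. E. Shparlinski, M. A. Tsfasman, S. G. Vladut, Curves with many points and multiplication in finite fields. Lecture Notes in Math. 1518, 145–169 (1992).
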